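\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\HN}{\operatorname{HN}}
\newcommand{\FS}{\operatorname{FS}}
\newcommand{\Rea}{\operatorname{Re}}

\title{Harder--Narasimhan potentials and the geodesic-Einstein flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parskip=6pt
\maketitle

\begin{abstract}
Let $p:X\to Y$ be a holomorphic fibration over a compact K\"ahler manifold, and let $L$ be a relatively ample line bundle. The Harder--Narasimhan filtrations of the bundles $p_*L^k$ determine a geodesic ray on every very general fiber, whose initial speed is the Harder--Narasimhan potential. Finski asked for the optimal regularity of this function, which was only known to be bounded. We prove that it is continuous, and that along the fibers it is uniformly semiconcave, hence Lipschitz. It need not be $C^1$ on any fiber.

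Continuity is obtained from the geodesic-Einstein flow. We show that this flow has a unique global viscosity solution, which is the limit of Donaldson's heat flows on the direct images and stays within $o(t)$ of the ray.
\end{abstract}

\section{Introduction}

This paper determines the fiberwise regularity of Harder--Narasimhan potentials and relates them to a heat flow. We first fix the setting. Let $p:X^{n+m}\to Y^m$ be a proper holomorphic submersion with connected fibers $X_y$ over a compact connected K\"ahler manifold $(Y,\alpha)$. Let $(L,h)$ be a Hermitian line bundle over $X$ whose curvature form $\omega$ is positive on the fibers. Throughout, $k\ge k_0$ for a fixed large $k_0$. Then $L^k$ is very ample on the fibers, and $E_k:=p_*L^k$ is a vector bundle with fibers $E_{k,y}=H^0(X_y,L^k)$. We normalize the slope of a torsion-free sheaf $S$ on $Y$ by
$$\mu(S)=\frac{2\pi m\int_Y c_1(S)\wedge\alpha^{m-1}}{\operatorname{rank}S\int_Y\alpha^m}.$$

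Let $F^\lambda E_k$ be the largest term of the Harder--Narasimhan filtration of $E_k$ whose minimal slope is at least $\lambda$. Denote by $Y^\circ$ the set of points at which all the sheaves $F^\lambda E_k$ are subbundles, and put $X^\circ=p^{-1}(Y^\circ)$. The complement of $Y^\circ$ is a countable union of analytic sets of codimension at least two. In particular, $X^\circ=X$ when $m=1$.

For $y\in Y^\circ$, take a basis $\{s_i\}$ of $E_{k,y}$ which is adapted to the filtration and orthonormal for $\int_{X_y}|s|_h^2\,\omega^n$. Let $\lambda_i$ be the corresponding slopes. For $t\geq0$ define on $X_y$
\begin{equation}\label{ray}
\psi^k_t=\frac1k\log\sum_i e^{\lambda_it}|s_i|_h^2,\qquad
\psi_t=\lim_{k\to\infty}\psi^k_t,\qquad
\HN(\omega)=\lim_{t\searrow0}\frac{\psi_t}{t}.
\end{equation}
As we recall in Section \ref{sec 2}, the limits exist, and $\psi_t$ is the geodesic ray attached to the filtration by Phong--Sturm \cite{PS} and Ross--Witt Nystr\"om \cite{RWN}. Up to a constant factor and a null set, $\HN(\omega)$ is the Harder--Narasimhan potential of Finski \cite{Fi}.

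This potential is the right hand side of Finski's generalization of the Wess--Zumino--Witten equation. He proves that the generalized equation has approximate solutions on every polarized fibration, and that they minimize the fibered Yang--Mills functional. In \cite[Section 1]{Fi} he leaves open the optimal regularity of $\HN(\omega)$, and points out that nothing beyond boundedness is known. He also observes that Lipschitz continuity would follow from the work of Chu--Tosatti--Weinkove \cite{CTW} if the filtration were finitely generated.

Fix a finite atlas of $X$ with coordinates $(y,x)$ in which $p(y,x)=y$. We call a function on a fiber $C$-semiconcave if $f(x+\xi)+f(x-\xi)-2f(x)\le C|\xi|^2$ in these coordinates for small $\xi$. Our answer to Finski's question needs no assumption on the filtration.

\begin{theorem}\label{thm 1}
There is a constant $C$ such that $\HN(\omega)$ is $C$-semiconcave and $C$-Lipschitz on $X_y$ for every $y\in Y^\circ$. Moreover, for each $T>0$ the functions $\psi_t$ are bounded in $C^{1,1}(X_y)$, uniformly in $t\in[0,T]$ and $y\in Y^\circ$.
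\end{theorem}

\begin{theorem}\label{thm 2}
There is a constant $C$ such that $|\psi_t-\psi^k_t|\le C(t+\log k)/k$ on $X^\circ$ for all $t$ and $k$. The function $\HN(\omega)$ is continuous on $X^\circ$. In particular, it is continuous on $X$ when $Y$ is a curve.
\end{theorem}

We do not claim a Lipschitz bound in the directions of the base. Along the fibers, Theorem \ref{thm 1} cannot be improved to $C^1$, and it cannot be deduced from finite generation.

\begin{proposition}\label{prop}
(a) There is a pair $(X,L)$ over a curve such that, for every $h$, the function $\HN(\omega)$ is not $C^1$ on any fiber.

(b) There is a pair $(X,L)$ over a curve whose Harder--Narasimhan filtration is not finitely generated on any fiber.
\end{proposition}

\subsection{The geodesic-Einstein flow}

Let $\gamma$ be a real $(1,1)$-form at a point of $X$, viewed as a Hermitian form. Put
\begin{equation}\label{K}
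K(\gamma)=\inf\sum_{j=1}^m\gamma(V_j,\bar V_j)\in[-\infty,\infty),
\end{equation}
where $V_1,\dots,V_m$ run over the lifts of an $\alpha$-orthonormal basis. The function $K$ is increasing, positively homogeneous, superadditive, and upper semicontinuous. If $K(\gamma)>-\infty$, then $\gamma$ is semipositive on the fiber. If $\gamma$ is positive on the fiber, then $K(\gamma)$ is the trace of the geodesic curvature:
$$K(\gamma)=\frac{m}{n+1}\,\frac{\gamma^{n+1}\wedge p^*\alpha^{m-1}}{\gamma^n\wedge p^*\alpha^m}.$$

Write $\omega_u=\omega+\ddb u$. Following Feng--Liu--Wan \cite{FLW}, the metric $he^{-u}$ is called geodesic-Einstein if $K(\omega_u)$ is constant. Wan and Wang \cite{WW} introduced the associated flow. After adding a constant multiple of $t$ to $u$, it reads
\begin{equation}\label{flow}
\partial_tu=K(\omega_u),\qquad u_0=0.
\end{equation}
They asked whether it has a smooth solution for all time. We do not address smoothness here, and solve (\ref{flow}) in the viscosity sense.

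Let $u$ be continuous. We call $u$ a subsolution if $\partial_t\chi\le K(\omega_\chi)$ at every point with $t>0$ where a smooth function $\chi$ touches $u$ from above. We call $u$ a supersolution if $\partial_t\chi\ge K(\omega_\chi)$ at every point with $t>0$ where $\chi$ touches $u$ from below and $\omega_\chi$ is positive on the fiber. A viscosity solution is a function with both properties.

For a Hermitian metric $H$ on $E_k$, put $\FS_k(H)=\frac1k\log\sup_{s\neq 0}|s|_h^2/H(s,s)$, and let $\Lambda_\alpha\Theta(H)$ be its mean curvature. Let $H^k_t$ be the solution of Donaldson's flow
$$H^{-1}\partial_tH=-\Lambda_\alpha\Theta(H),\qquad H_0(s,s)=\int_{X_y}|s|_h^2\,\omega^n,$$
which exists for all $t\ge0$ by \cite{Do,Sim}. Set $u^k_t=\FS_k(H^k_t)$.

\begin{theorem}\label{thm 4}
The flow (\ref{flow}) has a unique viscosity solution $u$ on $[0,\infty)\times X$. It agrees with any smooth solution on the interval of existence of the latter. There is a constant $C$ such that $|u_t-u^k_t|\le C(t+\log k)/k$ on $X$ for all $t$ and $k$.
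\end{theorem}

For vector bundles, the Harder--Narasimhan filtration governs the long time behavior of the heat flow; see \cite{DW,Ja,Sib}, and \cite{HKKP} for finer asymptotics over curves. The next theorem is a counterpart for arbitrary polarized fibrations.

\begin{theorem}\label{thm 5}
For every $y\in Y^\circ$, we have $\max_{X_y}|u_t-\psi_t|=o(t)$ as $t\to\infty$.
\end{theorem}

We now indicate how the proofs work. Theorem \ref{thm 1} rests on the observation that differentiating a section along the fibers lowers its Harder--Narasimhan weight by an amount independent of $k$. We exponentiate these derivations on the total space of $L^*$. The resulting maps take over the role of the automorphisms of the ball in the $C^{1,1}$ estimate of Bedford--Taylor \cite{BT}. The other theorems use a parabolic version of the lower bound for the mean curvature of direct images, which comes from Berndtsson's curvature formula \cite{Be1,Be3} (see \cite{WW,Wu2}). Quantization by positivity and a maximum principle is due to Berndtsson \cite{Be2} for geodesics and to Wu \cite{Wu1} for the Dirichlet problem for the Wess--Zumino--Witten equation.

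Theorem \ref{thm 1} is proved in Section \ref{sec 2}, Theorem \ref{thm 4} in Section \ref{sec 3}, and Theorems \ref{thm 2} and \ref{thm 5} in Section \ref{sec 4}. Section \ref{sec 5} contains the examples, and the appendix contains the comparison principle for (\ref{flow}). Constants $C$ may change from line to line. Unless we say otherwise, they do not depend on $y$, $k$, or $t$.

\section{Proof of Theorem \ref{thm 1}}\label{sec 2}

We start with the basic properties of (\ref{ray}). As a consequence of \cite{BS}, tensor products and exterior powers of semistable sheaves on $Y$ are semistable modulo torsion. Hence, for torsion-free sheaves $S$ and $S'$,
\begin{equation}\label{functorial}
\text{every homomorphism $S\otimes S'\to E_k$ has image in $F^{\mu_{\min}(S)+\mu_{\min}(S')}E_k$.}
\end{equation}
In particular, $F^\lambda E_k\cdot F^{\lambda'}E_l\subset F^{\lambda+\lambda'}E_{k+l}$. It is also known that the slopes of $E_k$ lie in $[-C_0k,C_0k]$ for some $C_0$ (see \cite{Ch,Fi}).

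Fix $y\in Y^\circ$, write $\|s\|=\max_{X_y}|s|_h$, and put
$$\tilde\psi^k_t=\sup\Big\{\frac1k\big(\log|s|_h^2+\lambda t\big):\ \lambda\in\mathbb R,\ s\in F^\lambda E_{k,y},\ \|s\|\le1\Big\}.$$
We have the standard bounds $C^{-1}\le\sum_i|s_i|^2_h\le Ck^n$ and $\operatorname{rank}E_k\le Ck^n$. Expanding $s$ in the basis $\{s_i\}$ in one direction, and testing with $s_i/\|s_i\|$ in the other, we get
\begin{equation}\label{sup}
|\psi^k_t-\tilde\psi^k_t|\le \frac{C\log k}{k},\qquad |\psi^k_0|\le\frac{C\log k}{k}.
\end{equation}
The sequence $k\tilde\psi^k_t$ is superadditive, so $\psi_t$ exists and equals $\sup_k\tilde\psi^k_t$. Each $\psi^k_t$ is convex and $C_0$-Lipschitz in $t$, and so the same is true of $\psi_t$. Since $\psi_0=0$, the quotient $\psi_t/t$ decreases to $\HN(\omega)$ as $t\searrow0$, and $|\psi_t|\le C_0t$.

\subsection{Differentiating the filtration}

Let $\hat X$ be the total space of $L^*$ without the zero section, and let $\rho(z)=\log|z|^2$ be defined by the dual metric. A section $s$ of $L^k$ is a function on $\hat X$ homogeneous of degree $k$, and $|s(z)|^2=|s(x)|_h^2e^{k\rho(z)}$ for $z$ over $x$. Put $\Psi_t(z)=\rho(z)+\psi_t(x)$. Because $\tilde\psi^k_t\le\psi_t$,
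\begin{equation}\label{hull}
|s(z)|^2\le\|s\|^2e^{k\Psi_t(z)-\lambda t}\qquad\text{for all }k\text{ and all } s\in F^\lambda E_{k,y}.
\end{equation}

Let $\mathcal A$ be the vector bundle on $X$ whose sections are the $\mathbb C^*$-invariant holomorphic vector fields on $\hat X$ tangent to the fibers over $Y$. Choose $c\ge1$ so that $\mathcal A\otimes L^c$ is globally generated and has no higher cohomology on every fiber. Then $W:=p_*(\mathcal A\otimes L^c)$ is a vector bundle, and we fix a Hermitian metric on it. An element $D\in W_y$ is a holomorphic vector field on $\hat X_y$ which raises the degree of homogeneity by $c$. These vector fields span the tangent space of $\hat X_y$ at every point.

\begin{lemma}\label{shift}
There is $a\ge0$ such that $D(F^\lambda E_{k,y})\subset F^{\lambda-a}E_{k+c,y}$ for all $y\in Y^\circ$, $D\in W_y$, $\lambda$, and $k$.
\end{lemma}

\begin{proof}
Sections of $W$ annihilate functions pulled back from $Y$. So $D\otimes s\mapsto Ds$ is an $\mathcal O_Y$-linear map $W\otimes E_k\to E_{k+c}$. Apply (\ref{functorial}) to its restriction to $W\otimes F^\lambda E_k$, and take $a=\max(0,-\mu_{\min}(W))$.
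\end{proof}

\begin{lemma}\label{slices}
For each $T>0$ there is $C_T$ such that $\psi_t$ is $C_T$-Lipschitz and $C_T$-semiconcave on $X_y$ for all $t\in[0,T]$ and $y\in Y^\circ$.
\end{lemma}

\begin{proof}
In this proof constants may depend on $T$. By compactness there is $\delta>0$ such that, for $|D|\le\delta$, the time-one map $f_D$ of the flow of $D$ is defined on $\{|\rho|\le C_0T\}$ and is holomorphic in $D$. On this set,
\begin{equation}\label{taylor}
|\rho\circ f_D-\rho|\le C|D|,\qquad |\rho\circ f_D+\rho\circ f_{-D}-2\rho|\le C|D|^2.
\end{equation}

Put $R=2e^{aT/2}$ and assume $|D|\le\delta/R$. Take $s\in F^\lambda E_{k,y}$ and $s'\in F^{\lambda'}E_{k,y}$ with $\|s\|,\|s'\|\le1$. For complex $\varepsilon$ with $|\varepsilon|\le R$, we have the Taylor expansion
$$G(\varepsilon,z):=s(f_{\varepsilon D}z)\,s'(f_{-\varepsilon D}z)=\sum_{j\ge0}\varepsilon^j\sigma_j(z),\qquad
\sigma_j=\sum_{i=0}^j\frac{(-1)^i\,D^{j-i}s\cdot D^is'}{(j-i)!\,i!}.$$
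By Lemma \ref{shift} and multiplicativity, $\sigma_j\in F^{\lambda+\lambda'-ja}E_{2k+jc,y}$. On $\{\rho=0\}$, (\ref{taylor}) gives $|G(\varepsilon,z)|\le e^{Ck|D|^2}$ for $|\varepsilon|\le R$. So Cauchy's estimates yield
$$\|\sigma_j\|\le R^{-j}e^{Ck|D|^2}.$$

Given $x\in X_y$ and $t\le T$, choose $z$ over $x$ with $\Psi_t(z)=0$. Then $|\rho(z)|\le C_0T$. By (\ref{hull}) and the choice of $R$,
$$|\sigma_j(z)|\le\|\sigma_j\|\,e^{-(\lambda+\lambda'-ja)t/2}\le2^{-j}e^{Ck|D|^2}e^{-(\lambda+\lambda')t/2}.$$
Summing over $j$, we obtain
$$\big(\log|s(f_Dz)|^2+\lambda t\big)+\big(\log|s'(f_{-D}z)|^2+\lambda't\big)\le\log4+Ck|D|^2.$$
Take the supremum over $(s,\lambda)$ and $(s',\lambda')$, divide by $k$, and let $k\to\infty$. The result is
$$\Psi_t(f_Dz)+\Psi_t(f_{-D}z)\le C|D|^2.$$
The same argument applies to $G(\varepsilon,z)=s(f_{\varepsilon D}z)$, which is bounded by $e^{Ck|D|}$ on $\{\rho=0\}$, and gives $\Psi_t(f_Dz)\le C|D|$. Let $x_{\pm D}\in X_y$ be the point under $f_{\pm D}z$. Using (\ref{taylor}) and $\Psi_t(z)=0$, we arrive at
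\begin{equation}\label{differences}
\psi_t(x_D)-\psi_t(x)\le C|D|,\qquad \psi_t(x_D)+\psi_t(x_{-D})-2\psi_t(x)\le C|D|^2.
\end{equation}

The map $D\mapsto x_D$ is a submersion at $D=0$, uniformly for $z$ in the compact set $\{|\rho|\le C_0T\}\subset\hat X$. So every $x'\in X_y$ near $x$ equals $x_D$ for some $D$ with $|D|\le C|x'-x|$. The first inequality in (\ref{differences}) therefore gives the Lipschitz bound. For small $\xi$, choose $D$ with $x_D=x+\xi$ and $|D|\le C|\xi|$. Then $x_{-D}=x-\xi+O(|\xi|^2)$, and semiconcavity follows from the second inequality and the Lipschitz bound.
\end{proof}

In particular $\psi$ is continuous on $[0,\infty)\times X_y$. By (\ref{sup}), it coincides with the regularized limit $\lim_k(\sup_{l\ge k}\psi^l)^*$. For any multiplicative, linearly bounded filtration this limit is a weak geodesic ray \cite{PS,RWN}. In other words, with $t=\Rea\zeta$, the function $\psi$ is $\omega$-plurisubharmonic on $\{\Rea\zeta>0\}\times X_y$ and solves $(\omega+\ddb\psi)^{n+1}=0$ there. We regard $\zeta$ modulo $2\pi i$. By the comparison principle \cite{BT}, $\psi$ is maximal: a continuous $\omega$-plurisubharmonic function which lies below $\psi$ on the boundary of a bounded domain lies below $\psi$ in the domain.

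A semiconcave $\omega$-plurisubharmonic function has its real Hessian bounded above and its Laplacian bounded below, so its Hessian is bounded. This proves the last statement of Theorem \ref{thm 1}.

\subsection{The initial speed}

It remains to show that the semiconcavity constant of $\psi_t$ is $O(t)$.

\begin{proof}[Proof of Theorem \ref{thm 1}]
Center a fiber chart at a given point. After a fixed rescaling we may assume that it contains $\{|x|\le2\}$, and that $\omega\ge2\kappa\,\ddb|x|^2$ there with a uniform $\kappa>0$. For small $\xi$ write $Mf(x)=\frac12(f(x+\xi)+f(x-\xi))$. On $\Omega=\{0\le t\le1,\ |x|\le1\}$ we have
$$M\psi\le\psi+C|\xi|^2,\qquad (1+C|\xi|^2)\,\omega+\ddb M\psi\ge0.$$
The first inequality is Lemma \ref{slices}. The second holds because $M\omega\le(1+C|\xi|^2)\omega$.

Choose $A\ge\max(2C,C/\kappa)$, let $\theta=A|\xi|^2<1$, and consider
$$\chi=(1-\theta)M\psi-\theta\big(C_0t+\kappa t+\kappa|x|^2\big).$$
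This function is $\omega$-plurisubharmonic, since
$$\omega+\ddb\chi\ge(\theta-C|\xi|^2)\,\omega-\theta\kappa\,\ddb|x|^2\ge0.$$
Where $t=0$ we have $\chi\le0=\psi$. Since $M\psi\ge-C_0t$, we also have
$$\chi\le\psi+C|\xi|^2-\theta\kappa(t+|x|^2),$$
so $\chi\le\psi$ where $t=1$ or $|x|=1$. By maximality, $\chi\le\psi$ on $\Omega$. At $x=0$ this gives
$$M\psi_t(0)-\psi_t(0)\le A(2C_0+\kappa)\,t\,|\xi|^2.$$

Thus the continuous functions $\psi_t/t$, $0<t\le1$, are uniformly semiconcave. They are bounded by $C_0$, so they are also uniformly Lipschitz. Both properties pass to the limit $\HN(\omega)$.
\end{proof}

The convergence of $\psi_t/t$ is also uniform in $y$, which we will need in Section \ref{sec 4}.

\begin{lemma}\label{rate}
We have $0\le\psi_t/t-\HN(\omega)\le Ct$ on $X^\circ$ for $0<t\le1$.
\end{lemma}

\begin{proof}
Only the upper bound for small $t$ needs a proof. Since $\psi_t/t$ is uniformly Lipschitz, smoothing it at scale $\delta$ produces a function $g$ on $X_y$ with
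$$\psi_t/t-C\delta\le g\le\psi_t/t,\qquad |dg|\le C,\qquad \ddb g\ge-C\omega/\delta.$$
Take $\delta=2Ct$, so that $\omega+\tau\,\ddb g\ge\omega/2$ for $0\le\tau\le t$. For a large uniform constant $A$, the function $\tau g+A\tau(\tau-t)$ is then $\omega$-plurisubharmonic in $(\zeta,x)$, where $\tau=\Rea\zeta\in[0,t]$. It lies below $\psi_\tau$ at $\tau=0$ and at $\tau=t$, hence in between. Differentiating at $\tau=0$ gives $\HN(\omega)\ge g-At$.
\end{proof}

\section{Proof of Theorem \ref{thm 4}}\label{sec 3}

For a smooth family $H_t$ of metrics on a holomorphic vector bundle over $Y$, put
$$P(H)=H^{-1}\partial_tH+\Lambda_\alpha\Theta(H).$$
Donaldson's flow is $P(H)=0$, and this equation is inherited by duals and exterior powers. Let $\Delta=\Lambda_\alpha\ddb$. Every nonvanishing local holomorphic section $s$ satisfies
\begin{equation}\label{bochner}
(\partial_t-\Delta)\log H(s,s)\le\frac{H(P(H)s,s)}{H(s,s)},
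\end{equation}
with equality at the points where the covariant derivative of $s$ vanishes. This leads to a familiar maximum principle.

\begin{lemma}\label{max}
Let $f:(E,G_t)\to(E',H_t)$ be a holomorphic bundle map over $Y$, and assume $P(G)\ge0\ge P(H)$. Then the maximum over $Y$ of the operator norm of $f$ is nonincreasing in $t$.
\end{lemma}

\begin{proof}
Otherwise, for some $\varepsilon>0$ and some interval $[t_0,t_1]$, the quantity
$$\log H_t(fs,fs)-\log G_t(s,s)-\varepsilon t$$
attains its maximum at a time $t>t_0$ and a vector $s\in E_y$. Extend $s$ holomorphically so that its covariant derivative for $G_t$ vanishes at $y$. By (\ref{bochner}), applying $\partial_t-\Delta$ at $(t,y)$ gives at most $-\varepsilon$. This is impossible at a maximum.
\end{proof}

We need two known results. First, suppose a Hermitian line bundle $L'$ over $X$ has curvature $\gamma$ positive on the fibers. Then the $L^2$ metric $N$ on $p_*(L'\otimes K_{X/Y})$ satisfies
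\begin{equation}\label{berndtsson}
N(\Lambda_\alpha\Theta(N)s,s)\ge\int_{X_y}K(\gamma)\,|s|^2.
\end{equation}
This is the trace of \cite[Theorem 1.2]{Be3}; see also \cite[Section 3]{WW} and \cite{Wu2}.

To state the second, let $\nu$ be the curvature of the metric on $K_{X/Y}^{-1}$ induced by $\omega^n$. Fix a large constant $b$ such that $b\omega+\nu$ is positive on the fibers, and assume $k_0>b$. For a smooth function $v$ on $X_y$ with $\omega_v\ge0$, define a metric on $E_{k,y}$ by
$$N_k(v)(s,s)=\int_{X_y}|s|_h^2\,e^{-(k-b)v}\,\omega^n.$$
The metric $h^ke^{-(k-b)v}$ has curvature at least $b\omega$ on $X_y$. So for $b$ large, the Ohsawa--Takegoshi theorem \cite{OT} provides, for each $x\in X_y$, a section $s\ne0$ with $N_k(v)(s,s)\le C|s(x)|_h^2e^{-(k-b)v(x)}$. The constants $b$ and $C$ depend only on the geometry of $(X_y,\omega)$, so they can be chosen uniformly in $y$. Thus
\begin{equation}\label{OT}
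(k-b)v\le k\FS_k(N_k(v))+C.
\end{equation}

Let $\mathcal S$ be the set of smooth functions $v$ on $[0,\infty)\times X$ such that $\omega_v$ is positive on the fibers, $\partial_tv\le K(\omega_v)$, and $v_0\le0$. Put $C_1=\max|K(b\omega+\nu)|$ and $C_2=\max|K(\omega)|$. Since $C_2t$ is a supersolution, Lemma \ref{comparison} in the appendix gives $v_t\le C_2t$ for all $v\in\mathcal S$.

\begin{lemma}\label{key}
(a) Let $\varepsilon_k=\max_X|u^k_0|$. Then $\varepsilon_k\le C\log k/k$ and $u^k-\varepsilon_k\in\mathcal S$.

(b) If $v\in\mathcal S$, then $H^k_t\le e^{C_1t}N_k(v_t)$ for all $t$.
\end{lemma}

\begin{proof}
(a) The bound on $\varepsilon_k$ is the Bergman kernel bound used in (\ref{sup}). The form $\omega_{u^k}$ is positive on the fibers because $L^k$ is very ample on them. Let $e^{-\phi}$ be the weight of $h$ in a local frame, and let $\sigma$ be a local holomorphic section of $p$. Evaluation along $\sigma$ is a holomorphic section of $E_k^*$, and the logarithm of its squared dual norm is $k(\phi+u^k)\circ\sigma$. Applying (\ref{bochner}) to the dual metric, we find $\partial_tu^k\le\Lambda_\alpha\sigma^*\omega_{u^k}$ along $\sigma$. The infimum over all $\sigma$ through a given point gives $\partial_tu^k\le K(\omega_{u^k})$.

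(b) The metric $N=N_k(v_t)$ is the $L^2$ metric for $L'=L^k\otimes K_{X/Y}^{-1}$, with curvature $\gamma=(k-b)\omega_v+b\omega+\nu$. By superadditivity,
$$K(\gamma)\ge(k-b)K(\omega_v)-C_1\ge(k-b)\partial_tv-C_1.$$
On the other hand,
$$\partial_tN(s,s)=-(k-b)\int_{X_y}\partial_tv\,|s|_h^2e^{-(k-b)v}\omega^n.$$
Adding this to (\ref{berndtsson}) gives $P(N)\ge-C_1$, that is, $P(e^{C_1t}N)\ge0$. We also have $N_k(v_0)\ge H^k_0$ because $v_0\le0$. Now apply Lemma \ref{max} to the identity map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm 4}]
Define $u=\sup_{v\in\mathcal S}v$. For $v\in\mathcal S$, Lemma \ref{key}(b) and (\ref{OT}) give $(k-b)v_t\le ku^k_t+C_1t+C$. Since $v_t\le C_2t$, and in view of Lemma \ref{key}(a),
\begin{equation}\label{quant}
-\varepsilon_k\le u_t-u^k_t\le\frac{C(1+t)}{k}.
\end{equation}
This is the asserted estimate. It shows that $u$ is a locally uniform limit of elements of $\mathcal S$ and that $u_0=0$. As $K$ is upper semicontinuous, $u$ is a subsolution.

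Suppose $u$ is not a supersolution. Then a smooth $\chi$ touches $u$ from below at a point where $\omega_\chi$ is positive on the fiber and $\partial_t\chi<K(\omega_\chi)$. Subtract a quartic term from $\chi$ to make the contact strict. We then find a neighborhood $U$ of the point and $\delta>0$ such that these two conditions hold on $U$, and $\chi\le u-4\delta$ near $\partial U$. Choose $v\in\mathcal S$ with $v\ge u-\delta$ on $U$.

Let $w=\mathcal M(v,\chi+\delta)$, where $\mathcal M$ is a regularized maximum \cite[I.5.18]{De} which equals the maximum when its arguments differ by at least $\delta$. The function $\mathcal M$ is convex, and its partial derivatives $\mathcal M_1,\mathcal M_2$ are nonnegative with sum $1$. Hence
$$\omega_w\ge\mathcal M_1\omega_v+\mathcal M_2\omega_\chi,\qquad \partial_tw=\mathcal M_1\partial_tv+\mathcal M_2\partial_t\chi\le K(\omega_w).$$
Since $w=v$ near $\partial U$, it extends by $v$ to an element of $\mathcal S$. But $w\ge u+\delta$ at the point of contact, a contradiction.

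So $u$ is a viscosity solution. A smooth solution is a viscosity solution because $K$ is increasing. Both uniqueness statements therefore follow from Lemma \ref{comparison}.
\end{proof}

\section{Proofs of Theorems \ref{thm 2} and \ref{thm 5}}\label{sec 4}

\subsection{Vector bundles}

We first treat a single vector bundle $E$ of rank $r$, with Harder--Narasimhan slopes $\lambda_1\ge\dots\ge\lambda_r$. Let $H_t$ solve $P(H)=0$, and let $y$ be a point where the terms of the filtration are subbundles. Take an $H_0$-orthonormal basis $\{s_i\}$ of $E_y$ adapted to the filtration. Let $R_t$ be the metric on $E_y$ for which $\{e^{\lambda_it/2}s_i\}$ is orthonormal.

\begin{lemma}\label{linear}
We have $e^{-o(t)}R_t\le H_t\le e^{o(t)}R_t$ on $E_y$ as $t\to\infty$.
\end{lemma}

\begin{proof}
In this proof constants may depend on all the data except $t$. Let $e^{-a_1}\le\dots\le e^{-a_r}$ be the eigenvalues of $H_t$ with respect to $H_0$ at $y$.

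By Li--Zhang--Zhang \cite[Theorem 1.5]{LZZ}, every holomorphic vector bundle on $Y$ has, for each $\varepsilon>0$, a metric whose mean curvature is at most $\mu_{\max}+\varepsilon$. By the semistability of tensor products, $\mu_{\max}(\bigwedge^jE)\le\lambda_1+\dots+\lambda_j$. So $\bigwedge^jE$ has a metric $G$ with $P(e^{-(\lambda_1+\dots+\lambda_j+\varepsilon)t}G)\le0$. By Lemma \ref{max}, this family is at most a constant times $\bigwedge^jH_t$. Since $\varepsilon$ is arbitrary,
\begin{equation}\label{upper}
a_1+\dots+a_j\le(\lambda_1+\dots+\lambda_j)t+o(t)\qquad\text{for all }j.
\end{equation}

Next let $S$ be a term of the filtration, of rank $d$. Let $e^{-a'_1}\le\dots\le e^{-a'_d}$ be the eigenvalues of $H_t$ restricted to $S_y$. The min-max principle gives $a'_i\le a_i$. The line bundle $\det S$ has a metric $g$ with constant mean curvature $\lambda_1+\dots+\lambda_d$. Apply Lemma \ref{max} to the natural map
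$$\big(\det S,\,e^{-(\lambda_1+\dots+\lambda_d)t}g\big)\to\big({\textstyle\bigwedge^d}E,\,{\textstyle\bigwedge^d}H_t\big),$$
which does not vanish at $y$. We obtain
\begin{equation}\label{lower}
a_1+\dots+a_d\ge a'_1+\dots+a'_d\ge(\lambda_1+\dots+\lambda_d)t-C.
\end{equation}

So (\ref{upper}) is an equality up to $o(t)$ whenever $j$ is the rank of a term of the filtration. If $d'<d$ are consecutive ranks, it follows that $a_{d'+1}\le\lambda_dt+o(t)$ and
$$a_{d'+1}+\dots+a_d=(d-d')\lambda_dt+o(t).$$
As the $a_i$ decrease in $i$, this forces $a_i=\lambda_it+o(t)$ for all $i$. Now (\ref{lower}) and $a_i'\le a_i$ give $a'_d=\lambda_dt+o(t)$, which means $H_t\le e^{-\lambda_dt+o(t)}H_0$ on $S_y$.

Therefore $H_t(s_i,s_i)\le e^{o(t)}R_t(s_i,s_i)$ for all $i$, and so $H_t\le e^{o(t)}R_t$. The determinants of $H_t$ and $R_t$ agree up to a factor $e^{o(t)}$, so the opposite inequality holds as well.
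\end{proof}

\subsection{General fibrations}

Fix $y\in Y^\circ$, and let $R^k_t$ be the metric of Lemma \ref{linear} for $(E_k,H^k_t)$. Then $\FS_k(R^k_t)=\psi^k_t$, so for each fixed $k$,
\begin{equation}\label{level k}
\max_{X_y}|u^k_t-\psi^k_t|=o(t).
\end{equation}
The error term depends on $k$ and $y$. We remove this dependence by a convexity argument.

\begin{proof}[Proof of Theorem \ref{thm 2}]
Fix $k$ and $l$, and put $v_t=\psi^l_t-\varepsilon_l$ on $X_y$. Since $\psi^l_0=u^l_0$, we have $v_t\le C_0t$. Consider
$$f(t)=\log\max_{s\ne0}\frac{R^k_t(s,s)}{N_k(v_t)(s,s)}.$$
We have $f(0)\le0$. Lemma \ref{key} gives $H^k_t\le e^{C_1t}N_k(u^l_t-\varepsilon_l)$. Together with Lemma \ref{linear} for $E_k$ and (\ref{level k}) for $l$, this shows $f(t)\le C_1t+o(t)$.

We claim that $f$ is convex. The function $v$ is $\omega$-plurisubharmonic on $\{\Rea\zeta>0\}\times X_y$. So, by \cite{Be1}, $N_k(v_{\Rea\zeta})$ is a semipositively curved metric on the trivial bundle with fiber $E_{k,y}$ over the half-plane. Let $\{s_i^*\}$ be the dual basis. As $(c_i)$ runs over the unit sphere, the holomorphic sections
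$$\zeta\mapsto\sum_ic_ie^{-\lambda_i\zeta/2}s_i^*$$
sweep out the unit sphere of the dual of $R^k_{\Rea\zeta}$. Hence $f(\Rea\zeta)$ is the maximum of the logarithms of their squared norms for the dual of $N_k(v_{\Rea\zeta})$. Each of these functions is subharmonic, and the claim follows.

Consequently $f(t)\le C_1t$, that is, $R^k_t\le e^{C_1t}N_k(v_t)$ for all $t\geq 0$. By (\ref{OT}), we get $(k-b)v_t\le k\psi^k_t+C_1t+C$. Let $l\to\infty$, and use (\ref{sup}) for the opposite bound:
\begin{equation}\label{uniform}
-\frac{C\log k}{k}\le\psi_t-\psi^k_t\le\frac{C(1+t)}{k}\qquad\text{on }X^\circ.
\end{equation}

Near a point of $Y^\circ$ the filtration of $E_k$ consists of subbundles, so the adapted orthonormal basis can be chosen smoothly. Thus $\psi^k_t$ is continuous on $X^\circ$, and by (\ref{uniform}) so is $\psi_t$. By Lemma \ref{rate}, $\HN(\omega)$ is the uniform limit of the continuous functions $\psi_t/t$.
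\end{proof}

\begin{proof}[Proof of Theorem \ref{thm 5}]
By (\ref{quant}), (\ref{level k}), and (\ref{uniform}),
$$\limsup_{t\to\infty}\frac1t\max_{X_y}|u_t-\psi_t|\le \frac Ck$$
for every $k$. Let $k\to\infty$.
\end{proof}

\section{Proof of Proposition \ref{prop}}\label{sec 5}

In both examples $Y$ is a curve with $\int_Y\alpha=2\pi$, so that $\mu$ is the usual slope.

\subsection{A potential which is not $C^1$}

Let $Y$ be a curve of genus two with a map $f$ of degree two onto an elliptic curve. Let $X=Y\times Y$, with $p$ the second projection, and let $\Gamma$ be the diagonal, so that $\Gamma^2=-2$. The divisor $Q=\{f(x)=f(y)\}$ is a fiber of $(x,y)\mapsto f(x)-f(y)$. Hence $\mathcal O(Q)$ is trivial on $Q$, and in particular on $\Gamma\subset Q$. Take $L=\mathcal O(Q+\Gamma)$, which has degree three on the fibers.

The subbundles $G_j=p_*\mathcal O(kQ+j\Gamma)$, $0\le j\le k$, increase to $E_k$, and $G_j/G_{j-1}$ is a line bundle of degree $-2j$. The bundle $G_0$ is obtained from $p_*\mathcal O(2Q)$ by successive extensions with quotient $p_*\mathcal O_Q$. So its Harder--Narasimhan slopes lie in $[-2d,2d]$ for an integer $d$ independent of $k$. It follows that the $G_j$ with $j\ge d$ are terms of the Harder--Narasimhan filtration of $E_k$, and that the slopes of $G_d$ lie in $[-2d,2d]$.

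Up to a bounded error, which does not affect the ray, the weight of $s\in E_{k,y}$ is therefore $-2\max(0,k-\operatorname{ord}_ys)$. Apart from the factor $2$, this is the filtration of a deformation to the normal cone of the point $y\in X_y$. The weights divided by $k$ have the limit distribution
$$\eta=\tfrac23\,\delta_0+\tfrac16\,\mathbf 1_{[-2,0]}\,d\lambda.$$
For a test configuration, this limit is the distribution of the initial speed of the ray with respect to the normalized volume form \cite{WN,Hi}. Thus the continuous function $\HN(\omega)$ has maximum $0$ on $X_y$, attained on a set $Z$ carrying two thirds of the area.

Suppose $\HN(\omega)$ is $C^1$ on $X_y$. Its differential vanishes on $Z$, so $\HN(\omega)\ge-o(r)$ on the $r$-neighborhood $Z_r$ of $Z$. By the formula for $\eta$, the area of $Z_r\setminus Z$ is $o(r)$. The functions $\min(1,\operatorname{dist}(\cdot,Z)/r)$ then have gradients tending to zero in $L^1$, while they converge to the nonconstant function $1-\mathbf 1_Z$. This contradicts the Poincar\'e inequality and proves (a).

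\subsection{A filtration which is not finitely generated}

This example uses the quadratic behavior of heights on semiabelian varieties (compare \cite{CL}). Let $Y$ be an elliptic curve and $\mathcal P$ the Poincar\'e bundle on $Y\times Y$. Let $\vartheta$ be the pullback of a line bundle of degree one from the first factor. Let $X$ be the bundle of rank one quotients of $\mathcal O\oplus\mathcal P$, fibered over the second factor, and let $L=\mathcal O(1)\otimes\vartheta$. Then $L$ is relatively ample, and
$$E_k=\bigoplus_{j=0}^kV_{k,j},\qquad V_{k,j}=(\mathrm{pr}_2)_*(\vartheta^k\otimes\mathcal P^j).$$
The Fourier--Mukai transform $V_{k,1}$ is stable of rank $k$ and degree $-1$ \cite{Mu}, and $V_{k,j}$ is its pullback under multiplication by $j$. So $V_{k,j}$ is semistable of slope $-j^2/k$.

On any fiber, consider a product of elements of the spaces $V_{k_i,j_i}$, with $\sum k_i=k$ and $\sum j_i=j$. By the Cauchy--Schwarz inequality,
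$$\sum_i-\frac{j_i^2}{k_i}\le-\frac{j^2}{k},$$
with equality only if $j_i/k_i=j/k$ for all $i$. For $j=1$, equality is impossible when all $k_i<k$. So for no $k$ is the filtration in degree $k$ generated by the filtration in lower degrees. This proves (b).

\section{Appendix}

We prove the comparison principle for (\ref{flow}) by doubling the variables. The operator $K$ takes the value $-\infty$, so we give the details.

\begin{lemma}\label{comparison}
Let $u$ be a subsolution and $v$ a supersolution, both continuous on $[0,T]\times X$. If $u_0\le v_0$, then $u\le v$.
\end{lemma}

\begin{proof}
Suppose not. Recall that $C_2=\max|K(\omega)|$, and put
$$\tilde u=(1-\varepsilon)u-\varepsilon(C_2+1)t-\frac{\varepsilon}{T-t}.$$
For small $\varepsilon>0$, the function $\tilde u-v$ attains its maximum at a point $q_0$ with $0<t<T$. Take coordinates $q=(t,y,x)$ near $q_0$ and a local potential $\phi$ of $\omega$. Set
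$$U=(1-\varepsilon)\phi+\tilde u,\qquad V=(1-\varepsilon)\phi+v+|q-q_0|^4.$$
By the homogeneity of $K$, the function $U$ satisfies $K(\ddb U)\ge\partial_tU+\varepsilon(C_2+1)$ in the viscosity sense.

Let $(q_N,q_N')$ maximize $U(q)-V(q')-\frac N2|q-q'|^2$ over a small closed neighborhood of $(q_0,q_0)$. By \cite[Lemma 3.1]{CIL}, we have $q_N,q_N'\to q_0$ and $N|q_N-q'_N|^2\to0$ as $N\to\infty$. By the theorem on sums \cite[Theorem 3.2]{CIL}, there are a limiting superjet of $U$ at $q_N$ and a limiting subjet of $V$ at $q'_N$ with the same first order part, whose Hessians $A$ and $B$ satisfy
$$A(e,e)-B(e',e')\le3N|e-e'|^2$$
for all vectors $e,e'$. Let $\tau$ be the common time derivative, and let $A'$ and $B'$ be the complex Hessians in $(y,x)$ determined by $A$ and $B$. They satisfy the same inequality with $CN$ in place of $3N$.

Since $K$ is upper semicontinuous,
\begin{equation}\label{A}
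K(A')\ge\tau+\varepsilon(C_2+1).
\end{equation}
In particular $A'$ is semipositive in the $x$-directions, and so is $B'\ge A'$. The form which tests $v$ at $q_N'$ is $B'+\varepsilon\omega+o(1)$, so it is positive on the fiber for large $N$. As $K$ is continuous at such forms, the supersolution inequality holds for the limiting jet and gives
\begin{equation}\label{B}
\tau\ge K\big(B'+\varepsilon\omega+o(1)\big)\ge K(B')-\varepsilon C_2-o(1).
\end{equation}

Finally, let $e_j(y)$ be a smooth $\alpha$-orthonormal frame. Its lifts are the vectors $(e_j(y),a_j)$ with $a_j\in\mathbb C^n$. Using the same $a_j$ at both points in (\ref{K}), we obtain
$$K(A')\le K(B')+CN|q_N-q_N'|^2=K(B')+o(1).$$
Together with (\ref{A}) and (\ref{B}), this gives $\varepsilon\le o(1)$, a contradiction.
\end{proof}

\end{document}
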